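\documentclass[reqno]{amsart}
\usepackage{amssymb,longtable}
\newcommand\fg{\mathfrak g}
\newcommand\fz{\mathfrak z}
\newcommand\fa{\mathfrak a}
\newcommand\fh{\mathfrak h}
\newcommand\CO{\mathcal O}
\newcommand\CX{\mathcal X}
\newcommand\CB{\mathcal B}
\newcommand\CR{\mathcal R}
\newcommand\bH{\mathbb H}
\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\bT{\mathbf T}
\newcommand\IC{\operatorname{IC}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Eu{\operatorname{Eu}}
\newcommand\ep{\epsilon}
\newcommand\hf{\tfrac12}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title{Slodowy slices and the Whittaker unitary dual in type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Barbasch and Ciubotaru, of the generic unitary modules with real infinitesimal character for the graded affine Hecke algebras of type $E$. The invariant form is an intersection form on a Slodowy slice, and the moment map compares it with the form for the centralizer. The proof uses no intertwining operators, no tables of Weyl group representations, and no computer.
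\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a complex adjoint group, with Lie algebra $\fg$, Cartan subalgebra $\fh$ and Weyl group $W$. Its graded Hecke algebra $\bH$ is generated by $\bC[W]$ and $S(\fh^*)$, with $\omega t_{s_\alpha}-t_{s_\alpha}s_\alpha(\omega)=\langle\omega,\check\alpha\rangle$ for simple $\alpha$. Unitarity refers to $t_w^*=t_{w^{-1}}$ and $\omega^*=-t_{w_0}w_0(\omega)t_{w_0}$ for real $\omega$. For each real $\chi\in\fh$ there is one irreducible module $X(\chi)$ with infinitesimal character $\chi$ which is \emph{generic}, that is, contains the $W$-type $sgn$. Its Iwahori--Matsumoto dual is the spherical module.

Let $\CO(\chi)$ be the nilpotent orbit meeting $\{y\in\fg:[\chi,y]=y\}$ densely. Fix a Lie triple $\{e,h,f\}$ for an orbit $\CO$, with centralizer $Z$, and put $\fz=\operatorname{Lie}Z$. If $\CO(\chi)=\CO$, then up to conjugacy $\chi=h/2+\nu$ with $\nu\in\fz$. The \emph{$\CO$-complementary series} consists of the $\chi$ for which $\CO(\chi)=\CO$ and $X(\chi)$ is unitary.

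\begin{theorem}[Barbasch--Ciubotaru]
Let $\fg$ be of type $E$. Suppose that $\CO$ is not one of
\begin{itemize}
\item[$E_7$:] $A_2+2A_1$, $A_3+A_2+A_1$;
\item[$E_8$:] $4A_1$, $A_2+2A_1$, $A_2+3A_1$, $A_3+A_2+A_1$, $A_4+A_2$, $D_5(a_1)+A_1$, $A_4+A_2+A_1$.
\end{itemize}
Then $h/2+\nu$ belongs to the $\CO$-complementary series exactly when $\nu$ belongs to the $0$-complementary series of $\bH(\fz)$. The latter is the set $U(\fz)$ of section \ref{s:U}. The series of the excluded orbits are given in section \ref{s:exc}.
\end{theorem}

For the other types, which \cite{BC} also quotes, see \cite{Ba,C1}.

The exceptions named in the introduction of the arXiv version of \cite{BC} differ from those in its tables. Our list agrees with the tables, with two qualifications. First, the tables give the correct series for $A_3+A_2+A_1$, but it is only half of the series of $\bH(\fz)$, so we count this orbit as an exception. Second, in the third region printed for $A_2+2A_1$ in $E_7$, the inequality $\frac32\nu_2+\frac12\nu_3>\frac32$ needs a term $-\nu_1$ on the left.

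\subsection{}
The proof in \cite{BC}, the only one we know for all $\CO$, factors intertwining operators and matches them on selected $W$-types with those of $\bH(\fz)$. The types are found orbit by orbit, from restriction tables and by machine. Here one statement, Proposition \ref{p:transfer}, replaces the matching: if $Z^0$ has an open orbit on a component of a nilpotent slice, then the moment map of that component is finite and transports the form. Its hypothesis is a dimension count. We compute only two things, a determinant and the signature for a minimal nilpotent orbit. Case checking remains, but it uses only the closure order and the standard decomposition of $E_8$ under $\mathfrak{sl}_2\times\fz$.

Several ideas are borrowed. From \cite{BC} we take the plan of comparing with the centralizer on small $W$-types, the use of lowest $W$-types of opposite signs, the use of $A_2$-faces and Coxeter's theorem, and the study of the extra region for $4A_1$ from its boundary. The geometric form goes back to Ginzburg and Lusztig \cite{CG,L}; following Grojnowski, it is applied to Jantzen filtrations in \cite{C3}. For the twist by $t_{w_0}$, see \cite{BC2}. Open orbits on slices, and the dimension count, are used in \cite{FJLS}. A uniform treatment of $\CO=0$ is given in \cite{C2}. The formula of Cri\c san proved there is essentially a case of Lemma \ref{l:min}, and Yu's two-wall move is close to the classical deformation in Lemma \ref{l:collapse}. No result of \cite{BC,C2,C3} is used.

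\subsection{}
Section 2 sets up the form, and section 3 transfers it to $\fz$. Section 4 treats the $0$-complementary series. Section 5 proves the theorem for $E_8$, and section 6 deduces $E_6$ and $E_7$. The tables are in section 7.

\smallskip\noindent{\bf Notation.} Names, dimensions, component groups and the closure order of orbits are as in \cite{Ca}. Roots of $E_8$ have squared length $2$. We often denote a weight and its value at $\nu$ by the same symbol.

\section{Intersection forms}

\subsection{}
Let $T$ be a maximal torus of $Z$, let $\fa$ be the real span of its cocharacters, and take $\nu\in\fa$. Put $M=Z_G(T)$ and $A(e)=Z/Z^0$. Let $\Gamma_\nu\supset\Gamma_M$ be the images in $A(e)$ of the stabilizer of $\nu$ and of $Z\cap M$. Let $\fa^-$ be the $(-1)$-eigenspace of the longest element of $W(\fz)$. Write
\[
\fg=\bigoplus_{j\ge0}S_j\otimes V_j,\qquad V_0=\fz,
\]
where $S_j$ is the simple $\mathfrak{sl}_2$-module of dimension $j+1$.

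A \emph{weight} is a weight $\mu$ of $T$ on some $V_j$, counted with multiplicity. It is \emph{extra} if $j\ge1$. Its \emph{wall} is the hyperplane $\mu(\nu)=1+j/2$, and it is \emph{crossed} if $\mu(\nu)>1+j/2$. Let $\Phi(\nu)$ be the set of crossed weights. A \emph{region} is a component of the complement of the walls in $\fa^-$.

The torus $\bT=T\times\bC^\times$ acts on the slice $S=e+\fg^f\cong\bigoplus V_j$, the second factor by the usual contraction. The element $\xi=(-\nu,\hf)$ of its Lie algebra acts as $1-\operatorname{ad}\chi$, with eigenvalues $1+j/2-\mu(\nu)$. Thus $\nu$ lies on no wall if and only if $S^\xi=\{e\}$, if and only if $\CO(\chi)=\CO$.

\subsection{}
We use the following known facts. Sheaves have real coefficients, and $\CB_e$ is the Springer fibre.

\begin{itemize}
\item[(S1)] \cite{CG,Ca} The Springer sheaf is $\bigoplus\sigma(\CO',\phi)\otimes\IC(\CO',\phi)$. Here $\sigma(\CO',\phi)$ runs over $\widehat W$, and the regular orbit gives $sgn$. The corresponding $W$-modules $H^*(\CB_{e'})_\phi$, $e'\in\CO'$, are a $\mathbb Z$-basis of the character ring. In type $E$, all $\phi\in\widehat{A(e')}$ occur unless $\CO'=E_8(a_7)$.

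\item[(S2)] \cite{L} The group $H_*^{\bT}(\CB_e)$ is free over $H^*_{\bT}(pt)$. Its specialization $\CX(\nu)$ at $\xi$ is an $\bH$-module, on which $\fh^*$ acts by Chern classes. Off the walls, $\CX(\nu)^{\Gamma_\nu}=X(\chi)$. For generic imaginary $\nu$, the module $\CX(\nu)^{\Gamma_M}$ is irreducible and tempered, hence unitary.

\item[(S3)] \cite{L,BM} For a Levi subgroup $L\supset M$, the module $X(\chi)$ is a constituent of $\Ind X_L(\chi)$. They are equal if $A(e)=1$ and $\nu$ lies on no wall. A hermitian form on $X_L(\chi)$ induces one on $\Ind X_L(\chi)$, with the induced signature.

\item[(S4)] The set of unitary $\chi$ is closed. Indeed, if $\varepsilon$ is the sign idempotent, then $\varepsilon\bH\varepsilon=Z(\bH)\varepsilon$, and unitarity means $\chi(\varepsilon a^*a\varepsilon)\ge0$ for all $a\in\bH$.

\item[(S5)] (Dirac inequality \cite{BCT}.) If a unitary module with infinitesimal character $\chi$ contains $\sigma(\CO',1)$, with $\CO'$ distinguished, then $|\chi|\le|h'/2|$. In particular, $|\chi|^2\le20$ if $X(\chi)$ is unitary and $\CO\le E_8(a_7)$.
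\end{itemize}

Let $K$ be a self-dual $\bT$-equivariant complex on $S$. Write $H(K)$ for the equivariant cohomology of its costalk at $e$, specialized at $\xi$. The map from costalk to stalk defines a bilinear form on $H(K)$. By the localization theorem, this form is nondegenerate off the walls.

For the Springer sheaf we obtain the intersection form $(\ ,\ )$ on $\CX(\nu)$, taken in the resolution of the nilpotent part of $S$. The group $W$ acts by isometries, and Chern classes are self-adjoint. On the multiplicity space of $\sigma(\CO',\phi)$, the form is a constant multiple of the form on $H(\IC(\CO',\phi)|_S)$.

Suppose that $\delta\in\operatorname{Aut}\fg$ has outer class $-w_0$ and fixes the triple and $\nu$. The formula for $\omega^*$ then shows that
\begin{equation}\label{e:form}
\langle x,y\rangle=(x,t_{w_0}\delta\bar y)
\end{equation}
is an invariant form on $\CX(\nu)$.

\subsection{}
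The Chevalley involution sends $h$ to its $M$-conjugate $-h$. Correcting it by an element of $M$, we get $\delta_0$ which fixes the triple and acts by $-1$ on $\fa$. With $\delta=\delta_0$, formula \eqref{e:form} gives a nondegenerate invariant form for all imaginary $\nu$. By (S2) and continuity,
\begin{equation}\label{e:zero}
b(x,y)=(x,t_{w_0}\delta_0\bar y)\ \text{ is definite on }\ \CX(0)^{\Gamma_M}.
\end{equation}

\begin{lemma}\label{l:herm}
Suppose that $\fg$ is of type $E$ or that $e=0$. If $\chi$ is in the $\CO$-complementary series, then $\nu$ is $W(\fz)$-conjugate into $\fa^-$.
\end{lemma}

\begin{proof}
We may assume $\fz\ne0$. Since $X(\chi)$ is hermitian, $\delta_0\chi$ is conjugate to $\chi$. So $g\nu=-\nu$ for some $g\in N_Z(T)$, and we take $\delta=\delta_0g$.

Let $B\subset\CX(\nu)$ be spanned by the components of $\CB_e$. Their intersection numbers are independent of $\nu$. On $B^{\Gamma_\nu}$, both $b(x,y)$ and $\langle x,y\rangle=b(x,gy)$ are definite hermitian forms. As $g$ acts with finite order and fixes $\sigma(\CO,1)$, it acts trivially on $B^{\Gamma_\nu}$. Every irreducible representation of $A(e)$ occurs in $B$, so the class of $g$ lies in $\Gamma_\nu$. Hence $-\nu\in W(\fz)\nu$.
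\end{proof}

From now on $\nu\in\fa^-$, and $\delta\in\delta_0Z^0$ fixes $\fa^-$ pointwise. The form \eqref{e:form} is continuous and nondegenerate on each region. This gives the following principle.

\begin{itemize}
\item[(D)] Suppose that $X(\chi)$ is unitary, that $\nu$ lies in a region, and that $\Gamma_\nu$ has representatives fixing $\fa^-$ pointwise. Then the closure of that region consists of unitary parameters.
\end{itemize}

Let $\alpha$ be a root of $\fz$ with $\check\alpha\in\fa^-$. The weights of the Levi subgroup $L=Z_G(\check\alpha)$ are the weights orthogonal to $\alpha$. We say that $\Phi(\nu)$ \emph{collapses} if it is empty, or if, for some such $\alpha$, it is $s_\alpha$-stable and $\Phi(\nu)\cap\alpha^\perp$ collapses for $L$.

\begin{lemma}\label{l:collapse}
If $\nu$ lies in a region and $\Phi(\nu)$ collapses, then $X(\chi)$ is unitary.
\end{lemma}

\begin{proof}
If $\Phi(\nu)$ is empty, the region contains $0$, and \eqref{e:zero} applies. Otherwise the region contains $\nu$ and $s_\alpha\nu$. By convexity it contains a generic point $\nu'$ of $\fa^-\cap\alpha^\perp$. This point is unitary, by induction and (S3).

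Choose a chamber of $\fz$ which meets $\fa^-$ and has $\nu'$ in its closure. Represent $\Gamma_{\nu'}$ by elements preserving this chamber. They preserve $\fa^-$, fix a hyperplane in it pointwise, and preserve each side of that hyperplane. So they fix $\fa^-$, and (D) applies.
\end{proof}

\subsection{}
For a wall, let $F\subset S$ be the sum of the weight spaces belonging to it. Write $\Eu$ for the Euler characteristic.

\begin{lemma}\label{l:parity}
In (1) and (2), let $w_0=-1$ and let $\chi$ be in the $\CO$-complementary series.
\begin{enumerate}
\item The number of crossed weights is even.
\item If $A(e)=1$, then for each $\CO'\neq\CO$ the sum of $\Eu((F\cap\CO')/\bC^\times)$ over the crossed walls is even.
\item Let $\chi_0$ be a generic point of a wall for which $F$ is a line. Suppose that $\fa^-=\fa$, that $\CO$ and $\CO(\chi_0)$ have trivial component groups, and that $X(\chi_0)$ is unitary. Then crossing the wall at $\chi_0$ reverses the form on a definite subspace of dimension $\dim X(\chi_0)$ containing $sgn$, and changes nothing else.
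\end{enumerate}
\end{lemma}

\begin{proof}
Before specialization, the map from costalk to stalk is an injection of free modules, with cokernel $H^*_{\bT}(S\setminus e,K)$. By localization, its determinant vanishes along a wall to order $\dim H^*_{\bC^\times}(F\setminus e,K)$. This dimension is an Euler characteristic, since all degrees are even.

Stratify $F\setminus e$ by orbits. The orders for the various $W$-types are then the multiplicities in a character
\[
J_F=\sum c_{\CO',\phi}\,H^*(\CB_{e'})_\phi,\qquad c_{\CO',1}=\Eu((F\cap\CO')/\bC^\times).
\]
For $sgn$ the sheaf is constant, and the order is $\dim F$. If $X(\chi)$ is unitary, the determinants have the same signs at $\nu$ and at $0$. This gives (1). By (S1), it also gives (2).

In (3), the whole determinant vanishes to order $\dim J_F=\dim X(\chi_0)$. The radical at $\chi_0$ contains $sgn$, so it has $X(\chi_0)$ as a constituent. Hence the radical equals $X(\chi_0)$, and the derivative of the form is nondegenerate on it. Being invariant, this derivative is definite.
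\end{proof}

\section{Transfer to the centralizer}

In this section $w_0=-1$, and $\chi=h/2+\nu$ is in the $\CO$-complementary series.

\subsection{}
Let $o$ be a nilpotent orbit of $\fz$. The construction of section 2, applied at $0\in\fz$, gives a form on $H(\IC(o))$. We say that $o$ \emph{passes} if, on the invariants of the stabilizer of $o$ in $\Gamma_\nu$, this form is definite at $\nu$ and at $0$, with the same sign. The same definition applies to an equivariant local system on $o$.

The projection $p:S\to\fz$ is the moment map on each symplectic manifold $S\cap\CO'$.

\begin{proposition}\label{p:transfer}
Suppose that $Z^0$ has an open orbit on a component $Y$ of $S\cap\overline{\CO'}$. Then $p$ maps $Y$ finitely onto the closure of a nilpotent orbit $o$, and $o$ passes. So does any local system on $o$ whose pullback to the open orbit is the restriction of a local system on $\CO'$ occurring in (S1).
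\end{proposition}

\begin{proof}
The open orbit is a homogeneous symplectic manifold, so it covers an adjoint orbit $o$. This orbit is conical, hence nilpotent. Since $\bar o\setminus o$ has codimension at least two, the functions on the cover form a finite $\bC[\bar o]$-module. This module contains $\bC[Y]$, so $p|_Y$ is finite, with zero fibre $\{e\}$.

Now $\IC(Y)$ is an orthogonal summand of $\IC(\CO')|_S$, and $\IC(o)$ is an orthogonal summand of $p_*\IC(Y)$. Thus $H(\IC(o))$, with its form, is a summand of the multiplicity space of $\sigma(\CO',1)$. Its invariants embed in the $\Gamma_\nu$-invariants, by summing over the translates of $Y$.

As $\delta$ is inner, it acts trivially on $\Gamma_\nu$-invariants. Moreover $t_{w_0}$ is a scalar on each $W$-type. The form \eqref{e:form} on $\Gamma_\nu$-invariants is definite at $\nu$, and at $0$ by \eqref{e:zero}. The signs agree, because the form on $B$ is constant. The argument with a local system is the same.
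\end{proof}

\subsection{}
Let $x$ be nilpotent in a simple factor of $\fz$. Decompose $V_j=\bigoplus_kS_k\otimes V_{jk}$ under a Lie triple for $x$, and put
\[
N_x=\bigoplus_{k>j\ge1}V_{jk}^{\oplus(k-j)}.
\]

\begin{lemma}\label{l:open}
Proposition \ref{p:transfer} applies in the following cases.
\begin{enumerate}
\item[(a)] $\CO'=G(e+x)$ and $e+x\in Y$, and $N_x$ is either zero or the standard module of another simple factor $\mathfrak{sp}_{2n}$ of $\fz$. Then $o=Z^0x$, respectively $o=Z^0x\times o_{\min}(\mathfrak{sp}_{2n})$.
\item[(b)] $Y^T=\{e\}$, and each nontrivial $Z^0$-orbit in $\bigoplus_{j\ge1}V_j$ has dimension greater than $\hf\dim Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variety $Y$ is smooth at $e+x$. As a module for the reductive centralizer of $x$ in $\fz$, its tangent space there is
\[
\fg^f-\fg^{e+x}=\sum_{j,k}\bigl(k-\min(j,k)\bigr)V_{jk},
\]
by the Clebsch--Gordan rule. The terms with $j=0$ give the tangent space of $Z^0x$. So the normal space of $Z^0(e+x)$ in $Y$ is $N_x$.

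The group $Sp_{2n}$ has an open orbit on its standard module. Linearizing a transversal, we see that $Z^0$ has an open orbit on $Y$. In the second case $\bar o$ contains $x$, has nonzero projection to $\mathfrak{sp}_{2n}$, and has dimension $\dim Z^0x+2n$. This identifies $o$.

(b) An orbit in the zero fibre of a moment map is isotropic, so it has dimension at most $\hf\dim Y$. Hence $Y\cap p^{-1}(0)=\{e\}$, and the homogeneous map $p|_Y$ is finite. Finally, the rank of a moment map at a point is the dimension of the orbit of that point.
\end{proof}

The form for a product of orbits is a tensor product. So, in the second case of (a), if $A(e)=1$ and $o_{\min}(\mathfrak{sp}_{2n})$ passes, then $Z^0x$ passes.

\subsection{}
For a positive long root $\beta$ of a simple Lie algebra with highest root $\theta$, put $d(\beta)=\operatorname{ht}\check\theta-\operatorname{ht}\check\beta$.

\begin{lemma}\label{l:min}
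Let $\nu$ be dominant, with no root equal to $1$, and let $\Gamma$ be a group of diagram automorphisms fixing $\nu$. The signatures of $H(\IC(o_{\min}))^\Gamma$ at $\nu$ and at $0$ differ by
\[
\pm2\sum(-1)^{d(\beta)},
\]
where the sum runs over the $\Gamma$-orbits of crossed long roots.
\end{lemma}

\begin{proof}
Resolve $\bar o_{\min}$ by the tautological line bundle over $\mathbb P(o_{\min})$. The direct image of the constant sheaf is the orthogonal sum of $\IC(o_{\min})$ and a complex supported at $0$. The form of the latter never degenerates, so we may compute on the resolution.

Perturb both parameters to be regular dominant and $\Gamma$-fixed. The fixed points are the long roots, and their classes are an orthogonal basis permuted by $\Gamma$. The square of the class of $\beta$ is the product of the tangent weights. These are $1-\beta(\nu)$ and the weights along $\mathbb P(o_{\min})$, of which $d(\beta)$ are negative when $\beta>0$.
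\end{proof}

\section{The $0$-complementary series}

\subsection{}\label{s:U}
Define a $W(\fz)$-invariant set $U(\fz)$ as follows. It is $\{0\}$ for a torus, and it is multiplicative in $\fz$. For simple $\fz$, its dominant elements are the $\nu\in\fa^-$ with no root equal to $1$ which satisfy:
\begin{itemize}
\item $A_n$, $C_n$: no root is crossed, that is, $\nu_1<\hf$.
\item $B_n$, and $D_n$ with $n$ even: $\nu_1<1$, and each $r_i=\#\{j>i:\nu_i+|\nu_j|>1\}$ is even.
\item $G_2$, $F_4$, $E_6$: either no root is crossed, or exactly the two highest roots $\theta,\theta'$ are.
\item $E_7$, $E_8$: the region of $\nu$ meets a conjugate of $U(D_6)$, respectively $U(E_7)$.
\end{itemize}

On $U(\fz)$ the set of crossed roots collapses. In types $B$ and $D$, let $r_i$ be the last nonzero term and use $\ep_{i+1}-\ep_{i+2}$; deleting these two coordinates keeps all terms even. In $G_2$, $F_4$ and $E_6$, use $\theta-\theta'$. In $E_7$ and $E_8$, use the root orthogonal to the Levi subalgebra.

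The following bounds hold for weights on $U(\fz)$:
\begin{equation}\label{e:bounds}
\begin{array}{ll}
<\hf&\text{standard modules of }A_n,\ C_n;\\
<1&\text{vector modules of }B_n,\ D_n;\ \ 7,\ 26,\ 27\text{ of }G_2,\ F_4,\ E_6;\\
<\hf\lceil n/2\rceil&\text{spin modules of }B_n,\ D_n.
\end{array}
\end{equation}
For the last line, note that the nonzero $r_i$ decrease by at least two at each step. Hence $\nu_i+|\nu_{n+1-i}|<1$ for even $n$, and $\nu_i+\nu_{n+2-i}<1$ for odd $n$.

\subsection{}
The \emph{test orbits} of a simple algebra are the minimal orbit, the short root orbit in types $B_n,F_4,G_2$, and the orbit $(3,1^{2n-3})$ in type $D_n$. For $D_4$ we include the triality images of the last one.

There is also a \emph{twisted test}. For $F_4$ it is the nontrivial local system on the short root orbit. For $A_n$ ($n\geq2$) and $E_6$, with $\Gamma_\nu=\mathbb Z/2$ acting by the diagram automorphism, it is the sign character of $\Gamma_\nu$ on $o_{\min}$.

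Roots of $F_4$ are written by their coefficients, with the long simple roots first. We use the same notation for the restrictions to $\fa^-$ of the roots of $E_6$.

\begin{proposition}\label{p:tests}
Let $\nu\in\fa^-$ be dominant, and suppose that the test orbits of the simple algebra $\fz$ pass. If $\fz=D_n$, assume that $n$ is even, and that $\Gamma_\nu=1$ if $n>4$.
\begin{enumerate}
\item In types $A_1,B_n,D_n,G_2$, we have $\nu\in U(\fz)$.
\item In types $A_n,F_4,E_6$, suppose that the twisted test passes too. Then either $\nu\in U(\fz)$, or $\fz=E_6$ and
\begin{equation}\label{e:J}
1100>1,\qquad1000<1,\qquad0122<1.
\end{equation}
\item In type $C_n$, an even number of the $\nu_i$ exceed $\hf$.
\end{enumerate}
\end{proposition}

\begin{proof}
Types $A_1$ and $C_n$ are immediate from Lemma \ref{l:min}. By \cite{BK,LS}, the closure of the second test orbit of $B_n,D_n,F_4$ is the quotient by an involution of the minimal orbit closure of $D_{n+1},B_n,E_6$ respectively. For $G_2$, it is a bijective image of the minimal orbit closure of $B_3$. So the lemma applies to all the tests. Inner automorphisms fixing $\nu$ act trivially on cohomology.

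Write $[\beta]=1$ if $\beta(\nu)>1$, and $[\beta]=0$ otherwise. Take $\nu_n\ge0$ and put
\[
P=\sum_{i<j}(-1)^{i+j+1}[\ep_i+\ep_j],\qquad Q=\sum_{i<j}(-1)^{i+j+1}[\ep_i-\ep_j].
\]
Then $P$ is the number of odd $r_i$.

For $B_n$, let $k=\#\{i:\nu_i>1\}$. The tests give $P-Q=0$ and $P+Q+\sum_{i\le k}(-1)^{n+i}=0$. So $P=0$ and $k$ is even. If $k\ge2$, then $r_1=n-1$ and $r_2=n-2$ would both be even. Hence $k=0$.

For $D_n$ with $\Gamma_\nu=1$, the tests give $P\pm Q=0$. So all $r_i$ are even, and $r_1\le n-2$ forces $\nu_1<1$. For $D_4$ with $\Gamma_\nu\ne1$, we may take $\nu_4=0$. If $|\Gamma_\nu|=2$, the tests are those of $B_3$. If $\Gamma_\nu=S_3$, they are $P\pm Q=0$ in three coordinates, and $\nu_1=\nu_2+\nu_3$. In both cases $\nu\in U(B_3)\subset U(D_4)$.

For $G_2$, with the short simple root first, the tests are
\[
[32]-[31]+[01]=0,\qquad[32]-[31]+[21]+[11]-[10]-[01]=0.
\]
They give $[32]=[31]$ and $[21]=0$.

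In (2), the sums of Lemma \ref{l:min} vanish both for the trivial group and for the diagram involution. So $\sum(-1)^{\operatorname{ht}\beta}[\beta]=0$, summed over the roots fixed by the involution. In type $A$ these terms all have one sign, so $\theta$ is not crossed.

In $E_6$ the fixed roots are the long roots of $F_4$. Those of even height are $\theta'=1342$, $1122$, $1120$ and $1100$, and they form a chain. The long roots of odd height above $\theta'$ reduce to $\theta$. Above $1122$ there are also $1242$ and $1222$, and above $1120$ or $1100$ there is also $1220$. So the set of crossed long roots is empty, or $\{\theta,\theta'\}$, or the set of the eight long roots $\ge1100$. The third possibility is \eqref{e:J}. In $F_4$ the minimal orbit excludes it, since $d$ takes the values $0,1,2,3,4,4,5,6$ on these eight roots.
\end{proof}

Take $e=0$ in Proposition \ref{p:transfer}. With Lemma \ref{l:collapse}, this shows that $U(\fz)$ is the $0$-complementary series in types $B_n,D_{2m},G_2,F_4$. For types $A$ and $C$ this is in \cite{BM}. For $E_6$ it follows from (S3), since $\fa^-$ is the span of a Levi subsystem $D_4$.

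\subsection{}
It remains to treat centralizers of types $E_7$ and $E_8$.

\begin{proposition}\label{p:E}
For $\CO=0$ in $E_7$ or $E_8$, and for $\CO=A_1$ in $E_8$, the complementary series is $U(\fz)$. No extra weight is crossed there.
\end{proposition}

\begin{proof}
Let $R$ be a unitary region. It is bounded, by (S5) and (S3).

For $\CO=A_1$, a generic point of an extra wall has orbit $A_2$, with a generic parameter in the centralizer $E_6$. It is not unitary, by Lemma \ref{l:herm}. So $R$ is bounded by root walls only. Likewise, $\overline R$ has no face $\beta=\beta'=1$ of codimension two with $\langle\beta,\beta'\rangle=-1$. Indeed, the orbit there would be $A_2$ or $A_2+A_1$, with a generic parameter in $A_5$ or $E_6$.

We claim that the dominant part of $\overline R$ has a facet $\alpha=0$. Otherwise each facet is \emph{upper}, given by $1-\beta\ge0$, or \emph{lower}, given by $\beta-1\ge0$. Two facets of the same kind have incomparable roots, so their inner product is $\le0$. With the excluded faces, this shows that no dihedral angle is obtuse. By \cite{Co}, the polytope is a product of simplices.

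The inward normals of one simplex form an extended Dynkin diagram, and joined nodes have opposite kinds. Sum the affine functions of its facets, weighted by the marks. The result is a positive constant, namely the sum of the upper marks minus the sum of the lower marks. For a bipartite extended diagram this difference is zero except in types $D_{2m},E_7,E_8$. In those types it is $2$, and the larger class contains a node of mark $1$. At the vertex opposite that facet, $1-\beta=2$. This contradicts dominance and proves the claim.

By (S3), a generic point of the facet $\alpha=0$ is unitary for $Z_G(\check\alpha)$. With Lemma \ref{l:collapse}, this settles $\CO=0$.

For $\CO=A_1$, this Levi subgroup is $E_7$, with centralizer $D_6$ and $V_1=32$. Both test orbits have $N_x=0$, so the point lies in $U(D_6)$. Conversely, on $U(D_6)$ the weights of $56=12+12+32$ are less than $\frac32$, by \eqref{e:bounds}. So the region of such a point is unitary, by Lemma \ref{l:collapse}. As shown above, it is then a whole region of $\fz$.
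\end{proof}

\section{Explicit calculations for type $E_8$}

\subsection{}\label{s:read}
If $\fz$ is zero or a torus, Lemma \ref{l:herm} gives the theorem. The remaining orbits are $0$, $A_1$ (both done), and the other rows of Table 1. We read two things from each row.

\emph{Sufficiency.} By \eqref{e:bounds}, every weight of a module that is not underlined is less than $1+j/2$ on $U(\fz)$. For a product of $A_1$'s, this is the inequality $\sum(n_i-1)\le j+2$ for the entry $(n_1,n_2,\dots)_j$. So in a row with nothing underlined, $U(\fz)$ lies in the complementary series, by Lemma \ref{l:collapse}.

\emph{Necessity.} All test orbits of all simple factors pass. (For $2A_2+2A_1$ the factor is treated as $C_2$, so only its minimal orbit is tested.) Indeed, $N_x=0$ says that the neutral element of $x$ has eigenvalues at most $j$ on $V_j$ for $j\ge1$. This holds with two kinds of exception.

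\begin{itemize}
\item[(i)] $N_x$ is the standard module of the other factor. This happens for the short root in $3A_1$, $2A_2+A_1$ and $A_3+A_1$, for the long root of $G_2$ in $A_2+3A_1$, for the factor $A_1$ in $A_3+2A_1$, and for the first factor in $D_5+A_1$. Lemma \ref{l:open}(a) applies.
\item[(ii)] In a row with an entry $\CO'$ in the last column, one test is supplied by Lemma \ref{l:open}(b).
\end{itemize}

Here are the details of (ii). The condition $Y^T=\{e\}$ is automatic if $e$ is regular in $M$. In the four other rows, the next larger orbit of $M$ is $D_4+A_2$, $D_5+A_1$ or $D_5+A_2$, and it has larger dimension in $\fg$ than $\CO'$.

Nontrivial orbits of $A_1,A_2,C_2,G_2$ in linear representations have dimension at least $2,3,4,6$ respectively. For $D_4(a_1)+A_2$ and $2A_2+2A_1$ we have $\dim Y=4$, so $o$ is minimal. For $A_2+3A_1$ we have $\dim Y=10$, and $G_2$ acts nontrivially on every listed module. Choose $Y$ through $e+x\in2A_2$, with $x$ in the factor $A_1$. Then $o$ is the product of the short root orbit and $o_{\min}(A_1)$. In the other rows $Y$ is a surface, so $o$ is the minimal orbit of a factor $A_1$. When there are two such factors, the degeneration already has codimension two in $E_7$, the centralizer of the second. Choosing $Y$ there gives the first factor.

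The twisted test passes for $3A_1$, $D_4$, $A_2$, $A_4$, $A_4+A_1$ and $E_6(a_1)$. Here $\CO'=G(e+x)$ is respectively
\[
A_2+A_1,\quad D_5(a_1),\quad A_2+A_1,\quad A_4+A_1,\quad A_4+2A_1,\quad E_6(a_1)+A_1,
\]
each with component group $\mathbb Z/2$. Correct $\delta_0\in Z$ by $Z^0$, so that it fixes the triple of $x$ and acts by $-1$ on the centralizer of $x$ in $\fa$. That subspace is larger than the space $\fa^-$ of $\CO'$. So the corrected element represents the nontrivial component for $\CO'$, and the nontrivial local system of $\CO'$ restricts to the twisted one on $Z(e+x)$. For $3A_1$, the open orbit of $Y$ fibres over $Zx$ with simply connected fibre $\bC^2\setminus0$, so the same holds on the open orbit.

Proposition \ref{p:tests} now places the complementary series inside $U(\fz)$ for every orbit except
\[
D_4+A_2,\ \ D_4(a_1)+A_2,\ \ D_5(a_1),\ \ A_2+A_1,\ \ A_2,\ \ 2A_2+2A_1,\ \ D_4+A_1,\ \ 4A_1 .
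\]
We first finish the underlined rows, and then treat these eight. Several times we move a generic unitary $\nu$ to the first wall it meets. By (D), the parameter there is unitary. We write it as $h'/2+\nu'$, for a larger orbit $\CO'$ with centralizer $\fz'$.

\subsection{The underlined rows}\label{s:under}
We use the coordinates of section \ref{s:exc}.

For $A_3+A_2+A_1$, no weight is crossed on $U(\fz)$ if $t_1<\hf$. The walls meeting $U(\fz)$ are
\[
2t_1=1,\qquad3t_1=2,\qquad4t_1\pm t_2=3,\qquad6t_1\pm t_2=5.
\]
Each $F$ is a line. Together with $M$, the weight spaces of $\pm\mu$ generate subalgebras $2A_3+A_1$, $A_5+A_2$, $A_4+A_3$, $A_4+A_2+A_1$ respectively. In these, $F\setminus e$ is regular, of type $(5,1)\times(3)$, of type $(4,1)\times(4)$, and regular. The Dynkin indices are $21,24,20,25$. If $t_1>\hf$, the orbit of index $21$ therefore occurs on exactly one crossed wall. This contradicts Lemma \ref{l:parity}(2).

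In the other rows, Table 2 lists the extra weights that can reach their walls on $U(\fz)$. The number $k$ of those crossed must be even, by Lemma \ref{l:parity}(1). If $k=0$, then $\Phi(\nu)$ collapses. For $A_4+A_2$, $D_5(a_1)+A_1$ and $A_2+3A_1$ with $k=2$, it collapses by the reflection in the last factor or in $\theta-\theta'$.

For $A_2+2A_1$, label the extra weights by their three signs. If $k=4$, the crossed ones are those with first sign $+$, or those with at least two signs $+$. Then $\Phi(\nu)$ collapses by $\ep_2-\ep_3$, followed by $\ep_2+\ep_3$ or $\ep_1$. If $k=2$, the crossed ones are $(++\pm)$, and $\Phi(\nu)$ collapses by $\ep_3$ provided $\nu_1+\nu_2<1$.

If $k=2$ and $\nu_1+\nu_2>1$, decrease $t_1$ to the wall of $(++-)$. There $\CO'=2A_2+A_1$. The $\mathfrak{sl}_3$ fixing this spinor is the long root subalgebra of $G_2\subset\fz'$. Of its roots $\nu_1-\nu_2$, $\nu_2+\nu_3$, $\nu_1+\nu_3$, exactly one is crossed. So $\nu'\notin U(\fz')$, and this case is not unitary.

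\subsection{Centralizers of types $A$ and $E_6$}
In these five cases $\Gamma_\nu=A(e)=\mathbb Z/2$ acts by the diagram automorphism, so (D) applies. Suppose that $\nu\notin U(\fz)$ is unitary.

\subsubsection*{$D_4+A_2$ and $D_4(a_1)+A_2$}
Lemma \ref{l:min} gives $\theta>2$. But $|\chi|^2$ equals $16+\theta^2$, respectively $8+3\theta^2$. This contradicts (S5).

\subsubsection*{$D_5(a_1)$}
Write $\nu=(a,b,-b,-a)$. Lemma \ref{l:min} gives $([2a]-[a+b])+[2b]+[a-b]=0$. So exactly three roots are crossed. Moreover $a<\frac32$ and $a+b<2$, so no extra weight is crossed. This contradicts Lemma \ref{l:parity}(1).

\subsubsection*{$A_2+A_1$}
Write $\nu=(a,b,c,-c,-b,-a)$. Lemma \ref{l:min} gives
\[
([2a]-[a+b])+([2b]-[b+c])+([a+c]-[a-c])+[2c]+[b-c]+[a-b]=0.
\]
Each summand is nonnegative, hence zero.

On the wall $b=\hf$ we have $\CO'=A_2+2A_1$ and $\nu'=(a+c,a-c,0)\in B_3$. Unitarity there requires $a<\hf$. On a wall $\nu_i+\nu_j=1$, in signed coordinates, we have $\CO'=A_2+3A_1$. The subalgebras $\mathfrak{sl}_2$ with roots $\nu_i-\nu_j$ and $2\nu_k$ have Dynkin indices $2$ and $1$. So they are a long root subalgebra of $G_2$ and the factor $A_1$. Unitarity there requires $|\nu_i-\nu_j|<1$ and $|\nu_k|<\hf$.

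If $b<\hf$, increase $b$, keeping $a+b$ and $c$ fixed. The first wall is $b=\hf$ or $a-c=1$. If $b>\hf$, then $b+c>1$ and $a-c>1$, and we decrease $b$. Throughout, $a+b>2$ and $a-b+c<\frac32<a+b-c$. So the first wall is $b+c=1$ or $a-b=1$. In all four cases the condition above fails.

\subsubsection*{$A_2$}
Only \eqref{e:J} remains. The extra weights restrict to $0$ and the short roots of $F_4$, with walls at $2$. Increase $1000$, and decrease $0100$ at half that rate. Short roots with second coefficient $2$ stay constant, and the others stay below $2$. The first wall is $1000=1$, where $\CO'=A_2+A_1$. But $1220$ is orthogonal to $1000$, so it is a crossed root of $\fz'=A_5$. This contradicts the previous case.

\subsection{The orbit $2A_2+2A_1$}
Suppose that $\nu\notin U(C_2)$ is unitary. By Proposition \ref{p:tests}(3), $\nu_1\ge\nu_2>\hf$. We apply Lemma \ref{l:parity}(2) to $\CO'=A_3+A_2$.

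The walls have directions conjugate to $\ep_1$, $2\ep_1+\ep_2$ or $\ep_1+\ep_2$. Their spaces $F$ lie in Levi subalgebras $E_6+A_1$, $A_4+A_2+A_1$ or $D_5+A_2$ respectively. In the first two, no orbit above that of $e$ lies in $\CO'$. In the third, $\CO'$ arises only from the degeneration $(3^3,1)<(4^2,1^2)$ in $D_5$. Its slice is a surface singularity $A_1$ \cite{KP}, on which the $\mathfrak{sl}_2$ of the short root acts as on its nilpotent cone.

So each short root wall contributes one curve, and the other walls contribute none. An even number of short roots is therefore crossed, which means $\nu_1-\nu_2>1$. Then $|\chi|^2=5+6(\nu_1^2+\nu_2^2)>20$, contradicting (S5).

\subsection{The orbits $D_4+A_1$ and $4A_1$}
Suppose that $\nu\notin U(C_n)$ is unitary, so that $\nu_1\ge\nu_2>\hf$. Increase $\nu_1$, keeping $\nu_1+\nu_2$ and the other coordinates fixed, up to the first wall. For $D_4+A_1$, (S5) gives $\sum\nu_i^2\le\frac{11}4$, so only $V_0$ and $V_1$ matter. The possible walls, in signed coordinates, and their orbits $\CO'$ are as follows. Each orbit is computed in a classical Levi subalgebra.
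\[
\begin{array}{l|l|l}
\text{wall}&4A_1&D_4+A_1\\\hline
\nu_i=\frac12;\ \frac32;\ \frac52&A_2+A_1;\ D_4(a_1)+A_1;\ D_4+A_1&D_5(a_1);\ D_6(a_2)\\
\nu_i+\nu_j=1;\ 2&A_2+2A_1;\ A_3+2A_1&D_5(a_1)+A_1\\
\nu_i+\nu_j+\nu_k=\frac32&A_2+3A_1&D_4+A_2
\end{array}
\]

On $\nu_i+\nu_j=1$, put $s=\hf|\nu_i-\nu_j|$. The Clebsch--Gordan rule for the short root vector gives $\fz'=\bigoplus_jV_{jj}$. Here $V_{11}$ consists of two copies of $\Lambda^2\bC^{2n-4}$, shifted by $\pm s$. For $D_4+A_1$, the positive roots of $\fz'=2A_1$ are thus $s$ and $2|\nu_k|$. For $4A_1$, if $u\ge w\ge0$ are the other two coordinates, then
\begin{equation}\label{e:wall}
\nu'=(u+w,\,u-w,\,s)\in B_3,\qquad t_1=s.
\end{equation}

Suppose first that the wall is not of type \eqref{e:wall}. The coordinates absent from its equation are parameters for symplectic subalgebras of $\fz'$. By the cases already proved, they are less than $\hf$. So the equation involves $\nu_1$ and $\nu_2$, necessarily with opposite signs. Any third coordinate in it is less than $\hf$, by Proposition \ref{p:tests}(3). Hence $\nu_1-\nu_2\ge1$ and $\nu_1+\nu_2>2$. But either $\nu_1+\nu_2$ is a root of $\fz'$, or $s=\hf(\nu_1+\nu_2)$ is the root of a factor $A_1$. Neither is possible on $U(\fz')$. This finishes $D_4+A_1$.

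For $4A_1$ we are left with \eqref{e:wall}. The wall is not $\nu_1-\nu_2=1$, since then $s>1$. So $u>\hf$. The condition $\nu'\in U(B_3)$ gives
\[
u+w<1,\qquad u-w+s<1<u+w+s.
\]
In particular $u+s<\frac32$, so one of the three highest extra weights of $\CO'$ is not crossed. By section \ref{s:under}, none is crossed. This says $u+2s<\frac32$.

Thus $\nu_i,\nu_j=\hf\pm s$ are positive. Near this wall, after reordering, the crossed weights are
\begin{equation}\label{e:five}
2\ep_1,\quad2\ep_2,\quad\ep_1+\ep_2,\quad\ep_1+\ep_2+\ep_3,\quad\ep_1+\ep_2+\ep_4,
\end{equation}
together with at most two roots $\ep_a+\ep_b$ with $a\le2<b$. By Lemma \ref{l:parity}(1) there is exactly one such root, and it is $\ep_1+\ep_3$. So $\nu$ lies in the region $\CR$ of section \ref{s:exc}.

It remains to prove that $\CR$ is unitary. Its facet $\nu_1+\nu_3=1$ is unitary, by \eqref{e:wall} and section \ref{s:under}. The generic module there has dimension $|W|/24$.

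Beyond this facet, $\Phi$ is the set \eqref{e:five}. Deform as in Lemma \ref{l:collapse}, using $\ep_1-\ep_2$ and then $\ep_3-\ep_4$. By (S3), the signature is induced from the Levi subgroup $2A_3$, with $e=(2,2)\times(2,2)$ and only the root of the first factor crossed. Normalize the form to be positive on $\sigma(\CO,1)$. By Lemma \ref{l:parity}(3), the first factor has signature $(2,4)$, with $sgn$ negative, because the module on its wall is the tempered module $(3,1)$. The second factor is definite.

So the negative part beyond the facet contains $sgn$, and has dimension $\frac23\cdot|W|/16=|W|/24$. By Lemma \ref{l:parity}(3), crossing into $\CR$ makes all of it positive. The theorem is proved for $E_8$.

\section{Types $E_6$ and $E_7$}

Regard $E_6$ or $E_7$ as the derived algebra of a Levi subalgebra $\mathfrak l$ of $E_8$. Up to the centre of $\mathfrak l$, its centralizer $\fz_L$ is a Levi subalgebra of $\fz$. Its weights are the weights of $E_8$ that vanish on this centre. No wall contains $0$. So replacing $\nu$ by $c\nu$, with $c>1$ close to $1$, avoids all walls of $E_8$ without changing the region or the stabilizer in $L$. For such a parameter, if it is hermitian for $\fz_L$, (S3) shows that membership in $U(\fz_L)$ and in $U(\fz)$ are equivalent.

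Let $\nu$ be in the complementary series for $L$. It is hermitian for $\fz_L$, by Lemma \ref{l:herm}, and $c\nu$ is unitary for $E_8$, by (S3). It is not in $\CR$, since points of $\CR$ are regular for $C_4$, whereas hermitian parameters of proper Levi subalgebras of $C_4$ are not. Hence $\nu\in U(\fz_L)$.

Conversely, let $\nu\in U(\fz_L)$. An extra weight that reaches its wall must be an underlined weight vanishing on the centre of $\mathfrak l$. In every underlined row that meets $E_7$, except $A_2+2A_1$, the subalgebra $E_7$ is the centralizer of the last factor $A_1$. So just two cases remain in $E_7$.
\begin{itemize}
\item For $A_3+A_2+A_1$, the condition $t_1<\hf$ is inherited from $E_8$, and no weight is crossed when it holds.
\item For $A_2+2A_1$, the module is $(4,2,2)_1$, and at most two of its weights are crossed. One is excluded by Lemma \ref{l:parity}(1). Two are exchanged by a reflection, so they collapse.
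\end{itemize}
The only underlined row meeting $E_6$ is $A_2+2A_1$. There the weights in question are at most $\frac32t_1<\frac32$. Lemma \ref{l:collapse} completes the proof of the theorem.\qed

\section{Tables}

\subsection{The modules $V_j$ in $E_8$}
These decompositions are standard; see \cite{LT} and \cite[Appendix A]{CDTZ}. We list the nontrivial simple $[\fz,\fz]$-modules in $\bigoplus_{j\ge1}V_j$ by dimension, up to duality. The subscript is a lower bound for $j$. In the first ten rows, and for the underlined modules, the subscripts give all values of $j$ that occur. The underlined entries, and those responsible for case (i) of section \ref{s:read}, have multiplicity one.

{\small
\begin{longtable}{|l|l|l|l|}
\caption{}\\\hline
$\CO$&$\fz$&modules&$\CO'$\\\hline\endfirsthead
\hline$\CO$&$\fz$&modules&$\CO'$\\\hline\endhead
\hline\endfoot
$A_1$&$E_7$&$56_1$&\\
$2A_1$&$B_6$&$64_1,13_2$&\\
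$3A_1$&$F_4A_1$&$(26,2)_1,(26,1)_2,(1,2)_3$&\\
$A_2$&$E_6$&$27_2$&\\
$4A_1$&$C_4$&$48_1,27_2,8_3$&\\
$A_2{+}A_1$&$A_5$&$6_1,20_1,15_2,6_3$&\\
$A_2{+}2A_1$&$B_3A_1$&$\underline{(8,4)}_1,(7,3)_2,(1,5)_2,(8,2)_3,(1,3)_4$&$A_3$\\
$A_3$&$B_5$&$32_3,11_4$&\\
$A_2{+}3A_1$&$G_2A_1$&$\underline{(14,2)}_1,(27,1)_2,(7,2)_3,(7,1)_4$&$A_3{+}A_1$\\
$2A_2$&$2G_2$&$(7,7)_2,(7,1)_4,(1,7)_4$&\\
$2A_2{+}A_1$&$G_2A_1$&$(7,2)_1,(1,4)_1,(7,3)_2,(1,2)_3,(7,1)_4,(1,3)_4$&$A_3{+}A_1$\\
$A_3{+}A_1$&$B_3A_1$&$(7,2)_1,(8,1)_2,(8,2)_3,(1,2)_3,(7,1)_4$&\\
$D_4(a_1)$&$D_4$&$8_2$ (all three)&\\
$D_4$&$F_4$&$26_6$&\\
$2A_2{+}2A_1$&$C_2$&$20_1,14_2,5_2,16_3,10_4,4_5$&$A_3{+}2A_1$\\
$A_3{+}2A_1$&$B_2A_1$&$(4,3)_1,(1,2)_1,(5,1)_2,(4,2)_2,$&\\
&&$(5,2)_3,(4,1)_3,(1,3)_4$&\\
$D_4(a_1){+}A_1$&$3A_1$&$(n_1,n_2,n_3)_1$, all $n_i\le2$&\\
$A_3{+}A_2$&$B_2T_1$&$4_1,5_2$&\\
$A_4$&$A_4$&$5_2,10_4$&\\
$A_3{+}A_2{+}A_1$&$2A_1$&$\underline{(5,2)}_1,\underline{(9,1)}_2,(5,1)_2,\underline{(7,2)}_3,$&$D_4{+}A_1$\\
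&&$(7,1)_4,(3,1)_4,(3,2)_5$&\\
$D_4{+}A_1$&$C_3$&$14_1$ (in $\Lambda^3$), $6_5$, $14_6$ (in $\Lambda^2$)&\\
$D_4(a_1){+}A_2$&$A_2$&$27_2,10_4,8_6$&$A_4{+}A_1$\\
$A_4{+}A_1$&$A_2T_1$&$3_1$&\\
$2A_3$&$B_2$&$4_1,5_2,16_3,10_4$&\\
$D_5(a_1)$&$A_3$&$4_1,6_2$&\\
$A_4{+}2A_1$&$A_1T_1$&$2_1,3_2$&\\
$A_4{+}A_2$&$2A_1$&$\underline{(6,2)}_2,(5,1)_2,(7,1)_4,(3,1)_4,(2,2)_4,(4,2)_6$&$D_5(a_1){+}A_1$\\
$A_5$&$G_2A_1$&$(1,2)_3,(7,1)_4,(7,2)_5$&\\
$D_5(a_1){+}A_1$&$2A_1$&$\underline{(5,2)}_1,(5,1)_2,(1,2)_3,(3,1)_4,(3,2)_5$&$E_6(a_3)$\\
$A_4{+}A_2{+}A_1$&$A_1$&$\underline6_1,5_2,6_3,2_3,7_4,3_4,4_5$&$D_4{+}A_2$\\
$D_4{+}A_2$&$A_2$&$6_2,3_4,8_6$&\\
$E_6(a_3)$, $E_6$&$G_2$&$7_4$&\\
$D_5$&$B_3$&$8_4,7_8$&\\
$A_4{+}A_3$&$A_1$&$4_1,5_2,6_3,2_3,3_4$&$D_5(a_1){+}A_2$\\
$A_5{+}A_1$&$2A_1$&$(4,1)_1,(2,1)_3,(1,2)_3,(3,1)_4,(2,2)_4,(3,2)_5$&$D_6(a_2)$\\
$D_5(a_1){+}A_2$&$A_1$&$4_1,5_2,2_3,3_4$&$E_6(a_3){+}A_1$\\
$D_6(a_2)$, $D_6(a_1)$&$2A_1$&$(2,2)_2,(2,1)_3,(1,2)_3$&\\
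$E_6(a_3){+}A_1$&$A_1$&$4_1,2_3,3_4$&$E_7(a_5)$\\
$D_5{+}A_1$&$2A_1$&$(3,2)_1,(2,1)_3,(2,2)_4,(1,2)_7,(3,1)_8$&\\
$A_6$&$2A_1$&$(2,2)_2,(3,1)_4,(5,1)_6,(4,2)_6$&\\
$A_6{+}A_1$&$A_1$&$2_1,3_4,4_5,5_6$&\\
$E_6(a_1)$&$A_2$&$3_4$&\\
$D_6$&$B_2$&$4_5,5_{10}$&\\
$A_7$&$A_1$&$2_3,3_4,4_7$&\\
$E_6{+}A_1$&$A_1$&$4_1,2_7,3_8$&$E_7(a_2)$\\
$D_7$&$A_1$&$2_3,3_{12}$&\\
$E_7(a_i)$, $E_7$&$A_1$&$2_1$&\\
\end{longtable}}

\subsection{The exceptional complementary series}\label{s:exc}
Take $\nu$ dominant. Let $t_1,t_2,\dots$ be the values of the positive roots of the factors $A_1$, in the order of Table 1. For $A_2+2A_1$ in $E_7$, the first factor is the one acting on $V_1$ through its $4$-dimensional module.

For an orbit in Table 2, the complementary series consists of the $\nu\in U(\fz)$ such that no listed quantity equals the bound, and the number $k$ of them exceeding it is even. For $A_2+2A_1$ in $E_8$, one also requires $k\ne2$ when $\nu_1+\nu_2>1$.

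\begin{longtable}{|c|l|l|c|}
\caption{}\\\hline
$\fg$&$\CO$&quantities&bound\\\hline
$E_7$&$A_2+2A_1$&$3t_1\pm t_2\pm t_3$&3\\
$E_7,E_8$&$A_3+A_2+A_1$&$2t_1$&1\\
$E_8$&$A_4+A_2+A_1$&$5t_1$&3\\
$E_8$&$D_5(a_1)+A_1$&$4t_1\pm t_2$&3\\
$E_8$&$A_4+A_2$&$5t_1\pm t_2$&4\\
$E_8$&$A_2+3A_1$&$2\theta\pm t_1,\ 2\theta'+t_1$&3\\
$E_8$&$A_2+2A_1$&$3t_1\pm\nu_1\pm\nu_2\pm\nu_3$&3\\\hline
\end{longtable}

For $4A_1$ in $E_8$, the complementary series is the union of $U(C_4)$ and
\[
\CR=\{\nu_1+\nu_4<1,\quad\nu_2+\nu_3<1<\nu_1+\nu_3,\quad\nu_1+\nu_2-\nu_4<\tfrac32<\nu_1+\nu_2+\nu_4\}.
\]

\end{document}
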